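# Polynomial Hyponormality of Finite Rank Perturbations of Unilateral Weighted Shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how polynomial hyponormality and weak $k$-hyponormality of a unilateral weighted shift $W_\alpha$ respond to a change in finitely many weights. First, we give concrete polynomially hyponormal weighted shifts that are not subnormal; one has weights $x,2,3,4,\dots$ with $x>1$ close to $1$. These shifts are unbounded, and we find the exact growth required: for a nondecreasing sequence $\{a_n\}$, an example with $\alpha_n\le a_n$ exists if and only if $\sum a_n^{-2}<\infty$. Second, we prove for every $k\ge2$ that a bounded $k$-hyponormal shift with strictly increasing weights stays weakly $k$-hyponormal under small finite rank perturbations. Consequently there is no $k$ for which weak $k$-hyponormality implies $2$-hyponormality. Finally, we show that the amount by which the zeroth weight of the Bergman shift can be raised without losing weak $k$-hyponormality has exact order $(\log k)/k$. These results answer the two questions posed by Curto and Lee in their work on finite rank perturbations.

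## 1. Introduction

Let $\alpha=\{\alpha_n\}_{n=0}^\infty$ be a sequence of positive numbers, not necessarily bounded, and let $\{e_n\}$ be the standard basis of $\ell^2(\mathbb Z_+)$. The *weighted shift* $W_\alpha$ is defined on the linear span $\mathcal D$ of the basis by $W_\alpha e_n:=\alpha_ne_{n+1}$. Both $W_\alpha$ and its adjoint leave $\mathcal D$ invariant, and all operator inequalities below are understood on $\mathcal D$. For bounded weights this gives the usual notions.

An operator $T$ is *hyponormal* if $[T^*,T]\ge0$, and *subnormal* if it has a normal extension. It is *$k$-hyponormal* if the matrix $([T^{*j},T^i])_{i,j=1}^k$ is positive. It is *weakly $k$-hyponormal* if $p(T)$ is hyponormal for every polynomial $p$ of degree at most $k$, and *polynomially hyponormal* if this holds for all $k$. Subnormality implies $k$-hyponormality, which implies weak $k$-hyponormality.

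For weighted shifts the strong conditions are read off from the *moments* $\gamma_0:=1$, $\gamma_n:=\alpha_0^2\cdots\alpha_{n-1}^2$. The shift is subnormal if and only if $\{\gamma_n\}$ is a Stieltjes moment sequence ([2, III.8.16]; see [15] for unbounded weights). By [3, Theorem 4],
$$
W_\alpha\text{ is $k$-hyponormal}\iff A(n;k):=(\gamma_{n+i+j})_{i,j=0}^k\ge0\quad(\text{all }n\ge0).\tag{1.1}
$$

The weak conditions are much less well understood. There are shifts that are weakly $2$-hyponormal [3], and even weakly $3$-hyponormal [11], without being $2$-hyponormal, and there is a weakly $4$-hyponormal shift that is not $3$-hyponormal [5]. The examples known to us stop at $k=4$. McCullough and Paulsen [13] reduced the question of whether polynomial hyponormality implies subnormality to weighted shifts. Curto and Putinar [7], [8] gave a nonconstructive argument for a negative answer (see the comments after Theorem 2.2). Finding a concrete polynomially hyponormal shift that is not subnormal has remained an open problem ([5], [6], [12]).

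Curto and Lee [6] proposed looking for such a shift among the finite rank perturbations of subnormal ones. They showed that subnormality survives a perturbation only at the zeroth weight. They also showed that a $2$-hyponormal shift with strictly increasing weights remains weakly $2$-hyponormal under small finite rank perturbations. They asked whether this holds for every $k$ [6, Question 5.3], and whether polynomial hyponormality is stable as well [6, Question 6.6]. For the effect of rank one perturbations on $k$-hyponormality, see also [9].

In this paper we carry out their proposal and determine its limits. We prove the following:

(i) raising the zeroth weight of a suitable unbounded subnormal shift produces a polynomially hyponormal shift that is not subnormal (Theorem 2.1);

(ii) the condition $\sum\alpha_n^{-2}<\infty$ is the exact threshold for the existence of such shifts (Theorem 2.2);

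(iii) Question 5.3 of [6] has an affirmative answer for every $k$ (Theorem 2.3); and

(iv) Question 6.6 of [6] has a negative answer for the Bergman shift, whose margin of weak $k$-hyponormality is of order $(\log k)/k$ (Theorem 2.4).

We also obtain two related results:

(v) for all $k$ and $m$, some bounded shift is weakly $k$-hyponormal and $m$-hyponormal but not $(m+1)$-hyponormal (Corollary 5.1); and

(vi) the shift with squared weights $995,10^3,10^5,10^7,\dots$ is polynomially hyponormal and not $2$-hyponormal (Example 7.1).

## 2. Statement of Main Results

We use the description of weak $k$-hyponormality by cones of polynomials, which goes back to [13] and underlies [7], [8]. Define a linear functional on $\mathbb C[z,\bar z]$ by
$$
\Lambda(z^a\bar z^b):=\delta_{ab}\gamma_a .
$$
Identify $\mathcal D$ with $\mathbb C[z]$, with inner product $\langle f,g\rangle:=\Lambda(f\bar g)$, so that $W\equiv W_\alpha$ is multiplication by $z$. Let
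$$
\mathcal F_k:=\{f+\bar pg:\ f,g,p\in\mathbb C[z],\ \deg p\le k\},\qquad \mathcal F:=\bigcup_k\mathcal F_k .
$$
Expanding the square gives
$$
\Lambda(|f+\bar pg|^2)=\|f+p(W)^*g\|^2+\|p(W)g\|^2-\|p(W)^*g\|^2 .
$$
Since $p(W)^*g$ is a polynomial, it follows that
$$
W_\alpha\text{ is weakly $k$-hyponormal}\iff\Lambda(|F|^2)\ge0\quad(\text{all }F\in\mathcal F_k).\tag{2.1}
$$

Multiplying all the moments by a positive constant does not change the weights, so we do not insist on $\gamma_0=1$. With this convention, replacing $\alpha_0$ by $x$ replaces $\Lambda$ by
$$
\Lambda-\epsilon\,\delta_0,\qquad\epsilon:=\gamma_0(1-\alpha_0^2/x^2),\tag{2.2}
$$
where $\delta_0$ is evaluation at the origin.

Write $dA$ for area measure. Call a nondecreasing function $V:[0,\infty)\to[0,\infty)$ *admissible* if $\int_1^\infty V(r)r^{-3}\,dr<\infty$.

**Theorem 2.1 (Rank One Perturbations of Subnormal Shifts).** *Let $W_\alpha$ have moments $\gamma_n=\int|z|^{2n}d\mu$, where $\mu$ is a rotation invariant measure on $\mathbb C$. Assume that $d\mu\ge c\,e^{-V(|z|)}dA$ for some $c>0$ and some admissible $V$. Then there is $\delta>0$ such that the shift with weights*
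$$
x,\alpha_1,\alpha_2,\dots\qquad(\alpha_0<x\le\alpha_0+\delta)
$$
*is polynomially hyponormal. If also $\mu(\{0\})=0$ and $\sum1/\alpha_n=\infty$, none of these shifts is subnormal.*

For example, $d\mu=\frac2\pi K_0(2|z|)\,dA$, where $K_0$ is the modified Bessel function, has moments $(n!)^2$, and $K_0(2r)\ge ce^{-3r}$. Hence the shift with weights
$$
x,\,2,\,3,\,4,\dots
$$
is polynomially hyponormal and not subnormal for all $x>1$ close enough to $1$. The theorem also applies to $d\mu=e^{-|z|^s}dA$ for $1\le s<2$, where $\alpha_n\asymp n^{1/s}$. The value $s=2$ gives the creation operator, with $\alpha_n=\sqrt{n+1}$. The next result shows that the conclusion fails there, and locates the boundary exactly.

**Theorem 2.2 (The Growth Threshold).** *For a nondecreasing sequence $\{a_n\}$ of positive numbers, the following statements are equivalent:*

(i) $\sum_n a_n^{-2}<\infty$;

(ii) *some polynomially hyponormal shift with $\alpha_n\le a_n$ $(n\ge0)$ is not subnormal;*

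(iii) *some polynomially hyponormal shift with $\alpha_n\le a_n$ $(n\ge0)$ is not $2$-hyponormal.*

*The shift in* (iii) *can be chosen to differ from a subnormal shift only in the zeroth weight.*

Thus examples exist with $\alpha_n\le\sqrt{n+2}\,\log(n+2)$, and none exists with $\alpha_n\le\sqrt{(n+2)\log(n+2)}$. No regularity of $\{a_n\}$ is assumed.

Constant sequences are allowed in Theorem 2.2, so the unboundedness of our examples cannot be removed. This conflicts with the existence of a bounded example, which is asserted in [7], [8] in combination with [13]. We use no result from [7] or [8], and we do not attempt to locate the source of the discrepancy. The implication (ii) $\Rightarrow$ (i) is proved in full in Section 4, and none of our other theorems depends on it.

We turn to bounded shifts, where stability holds at each finite level.

**Theorem 2.3 (Perturbations of $k$-hyponormal Shifts).** *Let $k\ge2$, let $\alpha$ be bounded and strictly increasing, and assume that $W_\alpha$ is $k$-hyponormal. Then there are $\epsilon,\theta\in(0,1)$ such that $W_{\alpha'}$ is weakly $k$-hyponormal whenever*
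$$
|\alpha_n'-\alpha_n|\le\epsilon\,\theta^n\qquad(n\ge0).
$$
*In particular, every sufficiently small perturbation of a given finite set of weights is weakly $k$-hyponormal.*

Our last theorem measures how this stability disappears as $k\to\infty$. Let $B_x$ be the shift with weights
$$
\sqrt x,\ \sqrt{2/3},\ \sqrt{3/4},\ \sqrt{4/5},\dots,
$$
introduced in [3]; $B_{1/2}$ is the Bergman shift. By (1.1), $B_x$ is $k$-hyponormal if and only if $x\le\frac12+\frac1{2k(k+2)}$. Put
$$
h_k:=\sup\{x:\ B_x\text{ is weakly $k$-hyponormal}\}.
$$

**Theorem 2.4 (The Bergman Tail).** *There are absolute constants $c,C>0$ such that*
$$
c\,\frac{\log k}{k}\ \le\ h_k-\frac12\ \le\ C\,\frac{\log k}{k}\qquad(k\ge2).
$$

In particular, any increase of the zeroth weight of the Bergman shift destroys polynomial hyponormality.

## 3. Proof of Theorem 2.1

For $F=f+\bar pg$ we write
$$
P:=p',\qquad h:=Pg,\qquad\psi:=P'/P,\qquad M(r):=\Big(\frac1{2\pi}\int_0^{2\pi}|h(re^{it})|^2dt\Big)^{1/2}.
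$$
Then $\bar\partial F=\bar Pg$, so $|\bar\partial F|=|h|$ and $\bar\partial^2F=\bar\psi\,\bar\partial F$. The function $M$ is nondecreasing, and $\max_{|z|\le r}|h|\le C_tM(tr)$ for $t>1$.

If $h\equiv0$, then $F$ is holomorphic and our estimates for $F(0)$ follow from the mean value property. We therefore assume $h\not\equiv0$. We write $\operatorname{av}_r$ for the average over $|z|=r$. The letter $C$ denotes constants that may change from line to line.

**Lemma 3.1.** *If $\theta$ is a smooth function on $|z|\le r$, then*
$$
|F(0)|\le\operatorname{av}_r|F|+\operatorname{av}_r|\theta h|+|\theta(0)h(0)|+\frac1\pi\int_{|z|<r}\frac{|h|\,|1-\theta\bar\psi-\bar\partial\theta|}{|z|}\,dA .
$$

*Proof.* Apply the Cauchy–Pompeiu formula to $G:=F-\theta\,\bar\partial F$, for which $\bar\partial G=(1-\theta\bar\psi-\bar\partial\theta)\,\bar\partial F$. $\square$

**Lemma 3.2.** *Suppose that on the annulus $\mathcal A:=\{r\le|z|\le r+\delta\}$ the polynomial $P$ has no zeros and $|\psi|\le L$, where $L\ge1/\delta$. Then*
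$$
M(r)^2\le\frac{CL^2}{r\delta}\int_{\mathcal A}|F|^2dA,
$$
*with $C$ absolute.*

*Proof.* Let $\rho:=1/(3L)$, and let $\zeta$ lie in the middle third of $\mathcal A$. The disc $D(\zeta,\rho)$ lies in $\mathcal A$, and $|P(\zeta)/P|\le e^{1/3}$ on it. Choose a smooth function $\chi$ supported in this disc and radial about $\zeta$, with $\int\chi=1$, $|\chi|\le C\rho^{-2}$ and $|\nabla\chi|\le C\rho^{-3}$. Then
$$
g(\zeta)=\int g\chi\,dA=\int\frac{\chi}{\bar P}\,\bar\partial F\,dA=-\int F\,\frac{\bar\partial\chi-\chi\bar\psi}{\bar P}\,dA .
$$
Hence $|h(\zeta)|^2\le C\rho^{-4}\int_{D(\zeta,\rho)}|F|^2dA$. Integrating in $\zeta$ over the middle third gives the result. $\square$

The next estimate is the key to our examples. Its constant does not depend on the degree of $p$.

**Proposition 3.3.** *Let $V$ be admissible, let $0<\eta\le1$, and set*
$$
d\mu_\eta:=\big(\eta^{-1}\mathbf 1_{\{1\le|z|\le1+\eta\}}+\eta^4e^{-V(|z|)}\big)\,dA .
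$$
*Then, with $C$ depending only on $V$,*
$$
|F(0)|^2\le C\,\eta^{-2}\log^5(e/\eta)\int|F|^2d\mu_\eta\qquad(F\in\mathcal F).
$$

*Proof.* We may assume $\int|F|^2d\mu_\eta=1$. Let $z_j$ be the zeros of $P$, repeated according to multiplicity, and put
$$
s:=1+\sum_j\min(1,|z_j|^{-2}),\qquad\lambda:=-\sum_{|z_j|>1}\frac1{z_j},\qquad D:=\frac{s^2}\eta .
$$

**Claim 1.** *For $R\ge1$ and $0<v\le1$ there is $r\in[R,R+v]$ such that $|\psi-\lambda|\le Cs^2R^4/v$ on $|z|=r$ and*
$$
M(r)^2\le C\Big(|\lambda|+\frac{s^2R^4}v\Big)^2\,\frac{sR^2}v\int_{R\le|z|\le R+v}|F|^2dA .
$$

*Proof of Claim 1.* At most $4(s-1)R^2$ zeros satisfy $|z_j|\le R+1$. So $[R,R+v]$ contains an open interval of length $3\delta$, where $\delta:=v/(12sR^2)$, that contains no $|z_j|$. Let $[r,r+\delta]$ be its middle third. For $r\le|z|\le r+\delta$ we have $|z-z_j|\ge\delta$, and
$$
\psi(z)-\lambda=\sum_{|z_j|\le1}\frac1{z-z_j}+\sum_{|z_j|>1}\frac z{z_j(z-z_j)} .
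$$
Each term has modulus at most $2|z|^2\delta^{-1}\min(1,|z_j|^{-2})$; in the second sum, treat $|z_j|\le2|z|$ and $|z_j|>2|z|$ separately. Thus $|\psi-\lambda|\le96s^2R^4/v$ on this annulus. Lemma 3.2 now proves Claim 1.

Take $R=1+\eta/2$ and $v=\eta/2$ in Claim 1. We obtain $r_0\in[1+\eta/2,1+\eta]$ such that
$$
|\psi-\lambda|\le CD\ \text{ on }|z|=r_0,\qquad Y:=\frac{M(r_0)}{|\lambda|+D}\le Cs^{1/2}.\tag{3.1}
$$
Taking $v=1$ instead gives
$$
M(R)\le C(|\lambda|+D)\,s^{1/2}R^5\eta^{-2}e^{V(R+1)/2}\qquad(R\ge1).\tag{3.2}
$$

**Claim 2.** $s\le C+2\log^+\big(1/(\eta^2Y)\big)$.

*Proof of Claim 2.* Choose $z_*$ with $|z_*|=r_0$ and $|h(z_*)|\ge M(r_0)$. For $t\ge1$ let $n(t)$ be the number of $z_j$ with $|z_j|\le t$. These points are zeros of $h$ in the closed disc of radius $3t$ about $z_*$. The concentric disc of radius $3et$ lies in $|z|\le11t$. Jensen's formula and (3.2) give
$$
n(t)\le\log\frac{C\,M(22t)}{M(r_0)}\le C+5\log t+\tfrac12V(23t)+\log\frac{s^{1/2}}{\eta^2Y}.
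$$
Now $s-1=2\int_1^\infty n(t)t^{-3}dt$, and $V$ is admissible. Hence $s\le C+\frac12\log s+\log(1/(\eta^2Y))$, which proves Claim 2.

**Claim 3.** $|F(0)|\le C+CDY$.

*Proof of Claim 3.* By the normalization there is $r\in[1,1+\eta/2]$ with $\operatorname{av}_r|F|\le C$. Note that $r\le r_0$.

If $|\lambda|<D$, Lemma 3.1 with $\theta=0$ gives $|F(0)|\le C+CM(r_0)\le C+CDY$.

If $|\lambda|\ge D$, take $\theta=1/\bar\lambda$. Then $|h|\,|1-\theta\bar\psi|=|g(P'-\lambda P)|/|\lambda|$. This is the modulus of a polynomial, so its circle averages increase with the radius. By (3.1) they are at most $CDM(r_0)/|\lambda|$ for radii up to $r_0$. Since $D\ge1$, Lemma 3.1 gives $|F(0)|\le C+CDM(r_0)/|\lambda|\le C+CDY$. This proves Claim 3.

Let $\ell:=\log(e/\eta)$. By Claim 2, $s\le C(\ell+\log^+(1/Y))$. If $Y\le1$, this gives $s^2Y\le C\ell^2$. If $Y>1$, then $s\le C\ell$, and (3.1) gives $s^2Y\le C\ell^{5/2}$. In both cases Claim 3 yields $|F(0)|\le C\eta^{-1}\ell^{5/2}$. $\square$

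*Proof of Theorem 2.1.* For $\eta=1$ we have $\mu_\eta\le C\mu$. So Proposition 3.3 gives $|F(0)|^2\le C\Lambda(|F|^2)$ on $\mathcal F$. By (2.1) and (2.2), the perturbed shift is polynomially hyponormal when $x-\alpha_0$ is small.

Now assume $\mu(\{0\})=0$ and $\sum1/\alpha_n=\infty$, and normalize $\gamma_0=1$. Since $\gamma_n^{1/2n}\le\alpha_n$, Carleman's condition $\sum\gamma_n^{-1/2n}=\infty$ holds. Hence $\{\gamma_n\}$ has only one representing measure on $[0,\infty)$ [10, Chapter 4], and that measure has no atom at $0$. If the perturbed moments had a representing measure $\nu$, then $\nu+\epsilon\delta_0$ would represent $\{\gamma_n\}$, with $\epsilon>0$. This is a contradiction. $\square$

## 4. Proof of Theorem 2.2

The implication (iii) $\Rightarrow$ (ii) is immediate.

*Proof of* (i) $\Rightarrow$ (iii). Let $V(r):=6\sum_n\log^+(r/a_n)$. Then $\int_0^\infty V(r)r^{-3}dr=\frac32\sum a_n^{-2}$, so $V$ is admissible. For $r\ge a_n$ we have $V(r)\ge V(a_n)+6(n+1)\log(r/a_n)$. Therefore
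$$
\int_{a_n}^\infty r^{2n+3}e^{-V}dr\le\frac{a_n^{2n+4}e^{-V(a_n)}}{4n+2}\le a_n^2\int_0^{a_n}r^{2n+1}e^{-V}dr .
$$
It follows that $\mu_\eta$ has finite moments and
$$
\int|z|^{2n+2}d\mu_\eta\le\max(4,2a_n^2)\int|z|^{2n}d\mu_\eta .\tag{4.1}
$$

Let $\Lambda(G):=\int G\,d\mu_\eta-\eta^3G(0)$. For small $\eta$ its moments are positive, and Proposition 3.3 shows that $\Lambda(|F|^2)\ge0$ on $\mathcal F$. So $\Lambda$ defines a polynomially hyponormal shift, which differs from a subnormal one only in the zeroth weight. On the other hand,
$$
\Lambda\big((1-|z|^2)^4\big)\le C\eta^4-\eta^3<0
$$
for small $\eta$, so $A(0;2)$ is not positive. Finally, (4.1) gives $\alpha_n\le Ca_n$ for all $n$, and we divide the shift by $C$. $\square$

*Proof of* (ii) $\Rightarrow$ (i). Let $W_\alpha$ be polynomially hyponormal with $\sum\alpha_n^{-2}=\infty$. We must show that it is subnormal. We first smooth $\Lambda$ into a rapidly decreasing function, using the bounded exponentials familiar from Rosenblum's proof of Fuglede's theorem [14]. We then test this function against quadratic phases, in the manner of Bukhgeim's work on inverse problems [1]. The divergence of the series allows both kinds of exponentials to be replaced by polynomials.

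The weights are nondecreasing. After rescaling we may assume $\alpha_0\ge1$ and $\gamma_0=1$. Put $\beta_n:=\|z^n\|=\gamma_n^{1/2}$. Hyponormality of $p(W)$ gives
$$
|\Lambda(\overline{fp}\,g)|=|\langle p(W)^*g,f\rangle|\le\|f\|\,\|pg\|.\tag{4.2}
$$

We use the Butterworth polynomials
$$
E_m(v):=\prod_{j=1}^m\Big(1+\frac{\zeta_jv}{\rho_m}\Big),\qquad\zeta_j:=e^{i\pi(2j-1-m)/2m},\qquad\rho_m:=\sum_{j=1}^m\zeta_j=\frac1{\sin(\pi/2m)} .
$$
They have real coefficients, and $2m/\pi\le\rho_m\le m$. The numbers $\zeta_j^2$ are the $m$-th roots of $(-1)^{m+1}$, so
$$
E_m(v)E_m(-v)=1+(-v^2/\rho_m^2)^m .\tag{4.3}
$$
For $|v|<\rho_m$, expanding in geometric series gives
$$
\frac{E_m'(v)}{E_m(v)}=1+\sum_{n\ge1}\kappa_{m,n}v^n,\qquad\kappa_{m,n}\in\mathbb R,\quad|\kappa_{m,n}|\le2\rho_m^{-n}.\tag{4.4}
$$
In particular, $\log E_m(v)=v+O(|v|^2/m)$ for $|v|\le\rho_m/2$.

**Claim 1.** *There is a smooth real radial function $\Phi$ on $\mathbb C$ such that*
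$$
|\partial^a\bar\partial^b\Phi|\le\beta_a\beta_b,\qquad(-\partial)^a\bar\partial^b\Phi(0)=\Lambda(z^a\bar z^b)\qquad(a,b\ge0).
$$

*Proof of Claim 1.* Since $\liminf\alpha_n/n=0$, we can let $m\to\infty$ along a sequence for which $\alpha_{3m}/m\to0$. Define
$$
\Phi_m(\xi):=\Lambda\big(\overline{E_m(\xi z)}\,E_m(-\xi z)\big),
$$
a real polynomial in $|\xi|^2$. Fix $a,b\le m$ and let $U(v):=E_m^{(b)}(v)E_m^{(a)}(-v)$. Apply (4.2) with $f=z^b$, $p=E_m^{(b)}(\xi z)$ and $g=z^aE_m^{(a)}(-\xi z)$ to get
$$
|\partial^a\bar\partial^b\Phi_m(\xi)|\le\beta_b\,\|z^aU(\xi z)\| .
$$

On $|v|\le\rho_m/2$ we have $|E_m^{(b)}/E_m|\le(2m/\rho_m)^b\le\pi^b$. By (4.3), $|U|\le2\pi^{a+b}$ there. Also $\deg U\le2m$, and $\beta_{a+j}\le\beta_a\alpha_{3m}^j$ for $j\le2m$. Cauchy's estimates give
$$
\|z^aU(\xi z)\|\le\beta_a\Big(|U(0)|+2\pi^{a+b}\sum_{j=1}^{2m}\Big(\frac{2|\xi|\alpha_{3m}}{\rho_m}\Big)^j\Big).
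$$
Since $E_m(v)\to e^v$, we have $U(0)\to1$. So the right-hand side tends to $\beta_a$, locally uniformly in $\xi$. By the Arzelà–Ascoli theorem, a subsequence of $\{\Phi_m\}$ converges locally uniformly together with all derivatives. Its limit has the stated bounds. It has the stated values at $0$ because $(-\partial)^a\bar\partial^b\Phi_m(0)=U(0)\Lambda(z^a\bar z^b)$. This proves Claim 1.

Write the Fourier transform as $\hat\varphi(\xi):=\int\varphi(z)e^{\overline{\xi z}-\xi z}dA(z)$. Fix a smooth compactly supported function $\chi\ge0$, and define a real Schwartz function $u$ by $\hat u=\Phi\hat\chi$. By Claim 1 and the Leibniz rule,
$$
\int Gu\,dA=\int\Lambda\big(G(\cdot+\zeta)\big)\chi(\zeta)\,dA(\zeta)\qquad(G\in\mathbb C[z,\bar z]).\tag{4.5}
$$
The set $\mathcal F$ is invariant under translations, so
$$
\int|F|^2u\,dA\ge0\qquad(F\in\mathcal F).\tag{4.6}
$$

Choose $K$ so that $\chi$ is supported in the open disc of radius $K-1$. The $L^1$ norm of the Fourier transform of $z^j\chi$ is bounded by a multiple of the Sobolev $H^2$ norm of $z^j\chi$, hence by $C(K-1)^j$. Therefore
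$$
|z^nu(z)|\le C\|\partial^n(\Phi\hat\chi)\|_{L^1}\le C\sum_{j=0}^n\binom nj\beta_j(K-1)^{n-j}\le CK^n\beta_n .
$$
With the convention $1/\infty=0$, this says that
$$
|u(z)|\le\frac C{\Omega(|z|/K)},\qquad\Omega(r):=\sup_n\frac{r^n}{\beta_n}=\prod_{n\ge0}\max\Big(1,\frac r{\alpha_n}\Big).\tag{4.7}
$$

For $\lambda>0$ set
$$
F_\lambda(z):=e^{-\lambda z^2}\int_{-z}^{\bar z}e^{\lambda w^2}dw .
$$
If $z=x+iy$, we integrate along the horizontal segment $w=\sigma-iy$, $|\sigma|\le|x|$.

**Claim 2.** $\int|F_\lambda|^2u\,dA\ge0$ *for every $\lambda>0$.*

*Proof of Claim 2.* Let $m$ run through the powers of $2$. By Cauchy's condensation test, $\sum_m\rho_m/\alpha_{32m}^2=\infty$. So for each $N$ we can choose numbers $t_m$ $(m\ge N)$, only finitely many of them nonzero, with
$$
0\le t_m\le\frac{\rho_m}{11K^2\alpha_{32m}^2},\qquad\sum_mt_m=\lambda .
$$
Define
$$
P_N(z):=\prod_mE_m(t_mz^2),\qquad g_N(z):=\prod_mE_m(-t_mz^2),\qquad G_N(z):=g_N(z)\int_{-z}^{\bar z}P_N(w)\,dw .
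$$
Since $P_N$ has real coefficients, $G_N\in\mathcal F$. By (4.4), $\log P_N(z)=\lambda z^2+O(\lambda^2|z|^4/N)$ on compact sets for large $N$, and similarly for $g_N$. So $G_N\to F_\lambda$ pointwise.

To dominate $G_N$, fix $m$, write $t:=t_m$, and let $w=\sigma-iy$ lie on the segment. Suppose first that $t|z|^2\le\rho_m/10$. By (4.4),
$$
\frac{\partial}{\partial\sigma}\log|E_m(tw^2)|=2t\Big(\sigma+\sum_{n\ge1}\kappa_{m,n}t^n\operatorname{Re}w^{2n+1}\Big).
$$
We have $|\operatorname{Re}w^{2n+1}|\le(2n+1)|\sigma||w|^{2n}$ and $2\sum_{n\ge1}(2n+1)10^{-n}<1$. So the derivative has the sign of $\sigma$. Thus $|E_m(tw^2)|\le|E_m(tz^2)|$, and (4.3) gives
$$
|E_m(tw^2)E_m(-tz^2)|\le1+10^{-2m}.
$$
If instead $t|z|^2>\rho_m/10$, then
$$
|E_m(tw^2)E_m(-tz^2)|\le\Big(1+\frac{t|z|^2}{\rho_m}\Big)^{2m}\le\Big(\frac{|z|}{K\alpha_{32m}}\Big)^{4m}\le\prod_{16m\le n<32m}\max\Big(1,\frac{|z|}{K\alpha_n}\Big)^{1/4}.
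$$

The ranges $16m\le n<32m$ are disjoint. Multiplying over $m$, we obtain $|G_N(z)|\le C|z|\,\Omega(|z|/K)^{1/4}$, with $C$ absolute. By (4.7),
$$
|G_N|^2|u|\le C|z|^2\,\Omega(|z|/K)^{-1/2},
$$
and the right-hand side is integrable. Claim 2 follows from (4.6) and dominated convergence.

**Claim 3.** $u\ge0$.

*Proof of Claim 3.* We have
$$
|F_1(z)|=\Big|\int_{-x}^xe^{\sigma^2-x^2}e^{-2i\sigma y}d\sigma\Big| .
$$
This is at most $2/|x|$, and integration by parts shows that it is at most $2/|y|$. Hence $|F_1(z)|\le C/|z|$.

On the other hand, $F_1\notin L^2$. Indeed, the Fourier transform of $\bar\partial F_1=e^{-4ixy}$ is a function of constant nonzero modulus. So $F_1\in L^2$ would force $|\hat F_1(\xi)|=c/|\xi|$, which is not in $L^2$.

Since $F_\lambda(z)=\lambda^{-1/2}F_1(\sqrt\lambda\,z)$, and $u$ is Lipschitz and integrable, Claim 2 gives
$$
0\le\lambda^2\int|F_\lambda|^2u\,dA=u(0)\int_{|z|<\sqrt\lambda}|F_1|^2dA+O(1).
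$$
Letting $\lambda\to\infty$, we get $u(0)\ge0$. Translating $\chi$ translates $u$, so $u\ge0$ everywhere. This proves Claim 3.

Now let $\chi$ run through an approximate identity. By (4.5) and Claim 3, $\Lambda(G)\ge0$ for every polynomial $G\ge0$ on $\mathbb C$. Taking $G=|q(|z|^2)|^2$ and $G=|z|^2|q(|z|^2)|^2$ shows that $A(0;k)\ge0$ and $A(1;k)\ge0$ for all $k$. By Stieltjes' theorem, $W_\alpha$ is subnormal. $\square$

## 5. Proof of Theorem 2.3

*Proof of Theorem 2.3.* Constants in this proof depend only on $\alpha$ and $k$. Let $F=f+\bar pg\in\mathcal F_k$. Absorbing $\overline{p(0)}\,g$ into $f$, we may write
$$
\bar p=\sum_{j=1}^kc_j\bar z^j,\qquad f=\sum f_nz^n,\qquad g=\sum g_nz^n,\qquad F=\sum F_{ab}z^a\bar z^b .
$$
Put $g_n:=0$ for $n<0$.

Grouping the monomials by $d=a-b$ gives $\Lambda(|F|^2)=\sum_{d\ge-k}Q_d$. For $d\ge0$, $Q_d$ is the quadratic form of $A(d;k)$ at the vector
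$$
(f_d,\ c_1g_{d+1},\dots,c_kg_{d+k}).
$$
For $d<0$, it is the form of $A(|d|;k-|d|)$ at $(c_{|d|}g_0,\dots,c_kg_{k-|d|})$. All these matrices are positive by (1.1). Assume for the moment that $\Lambda(|F|^2)\le1$, so that every $Q_d\le1$.

**Claim 1.** *There are $B\ge1$ and numbers $b_{d,j}\in[B^{-1},B]$, independent of $F$, such that*
$$
\Big|\sum_{j=1}^kb_{d,j}\,c_j\,g_{d+j}\Big|\le B^{d+k+1}\qquad(d\ge-k).\tag{5.1}
$$

*Proof of Claim 1.* For $d<0$, apply the Cauchy–Schwarz inequality for the form $Q_d$ against the vector $(1,0,\dots,0)$. This gives $|\sum_j\gamma_jc_jg_{d+j}|\le\gamma_{|d|}^{1/2}$, so we take $b_{d,j}:=\gamma_j$.

For $d\ge0$, use the vector $(-\alpha_d^2,1,0,\dots,0)$, which eliminates $f_d$. With $\Delta_n:=\alpha_{n+1}^2-\alpha_n^2>0$ we obtain
$$
\Big|\sum_{j=1}^kb_{d,j}c_jg_{d+j}\Big|\le(\gamma_{d+1}\Delta_d)^{-1/2},\qquad b_{d,j}:=\frac{\gamma_{d+j}}{\gamma_{d+1}}\cdot\frac{\Delta_d+\dots+\Delta_{d+j-1}}{\Delta_d}.
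$$
It remains to show that $\Delta_{n+1}/\Delta_n$ is bounded above and away from zero (cf. [6, Lemma 5.1]). Let $D_n:=\det A(n;1)=\gamma_n\gamma_{n+1}\Delta_n$. Then
$$
D_nD_{n+2}-D_{n+1}^2=\gamma_{n+2}\det A(n;2)\ge0,
$$
so $D_{n+1}/D_n$ is nondecreasing. It is bounded because $D_n\le\gamma_n\gamma_{n+2}$ grows at most exponentially. Since $\alpha_0\le\alpha_n\le\|W_\alpha\|$, Claim 1 follows.

**Claim 2.** *There is $L\ge1$, independent of $F$, such that $|F_{ab}|\le L^{a+1}$ for all $a,b$.*

*Proof of Claim 2.* We first bound the products $c_jg_n$, and may assume $p\ne0$. The idea is to choose an exponential weight for which one term dominates in every row of (5.1).

Let $T:=2kB^2$ and consider the $k^2$ values $R=T^2,T^4,\dots,T^{2k^2}$. If $i\ne j$ and $c_ic_j\ne0$, the ratio $|c_i|R^i/(|c_j|R^j)$ lies in $(T^{-1},T)$ for at most one of these values. There are fewer than $k^2$ pairs. So for one such $R$ and some index $i$,
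$$
|c_i|R^i\ge T\,|c_j|R^j\qquad(j\ne i).
$$

Let $\Gamma:=\max_n|g_n|R^{-n}$, attained at some $n\ge0$, and use (5.1) with $d=n-i$. The term $j=i$ has modulus at least $B^{-1}|c_i|\Gamma R^n$. The other terms together have modulus at most
$$
kBT^{-1}|c_i|\Gamma R^n=\tfrac12B^{-1}|c_i|\Gamma R^n .
$$
Since $R\ge B$, it follows that $|c_i|\Gamma\le2B^{k+1}$. Hence
$$
|c_jg_a|\le2B^{k+1}R^{k+a}\qquad(1\le j\le k,\ a\ge0).
$$

Finally, the Cauchy–Schwarz inequality for $Q_d$ against $(1,0,\dots,0)$ gives
$$
\Big|\gamma_df_d+\sum_j\gamma_{d+j}c_jg_{d+j}\Big|\le\gamma_d^{1/2}\qquad(d\ge0).
$$
This bounds $f_d$ exponentially in $d$. As $R\le T^{2k^2}$, Claim 2 is proved.

By homogeneity, $|F_{ab}|\le L^{a+1}\Lambda(|F|^2)^{1/2}$ for all $F\in\mathcal F_k$. The coefficient of $|z|^{2n}$ in $|F|^2$ is a sum of at most $(k+1)^2$ products $F_{ab}\overline{F_{a'b'}}$ with $a,a'\le n$. Therefore a sequence $\{\gamma_n'\}$ satisfying
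$$
(k+1)^2\sum_{n\ge0}L^{2n+2}|\gamma_n'-\gamma_n|\le1\tag{5.2}
$$
defines a functional $\Lambda'$ with $\Lambda'(|F|^2)\ge0$ on $\mathcal F_k$.

Choose $\theta\le\frac12$ with $\theta L^2\|W_\alpha\|^2\le\frac12$, and suppose $|\alpha_n'-\alpha_n|\le\epsilon\theta^n$. Up to a constant factor, the moments of $\alpha'$ are
$$
\gamma_n':=\gamma_n\prod_{j\ge n}(\alpha_j/\alpha_j')^2=\gamma_n\big(1+O(\epsilon\theta^n)\big).
$$
So (5.2) holds for small $\epsilon$, and (2.1) completes the proof. $\square$

**Corollary 5.1.** *For all $k\ge2$ and $m\ge1$ there is a bounded weighted shift that is weakly $k$-hyponormal and $m$-hyponormal, but not $(m+1)$-hyponormal.*

*Proof.* Start with a subnormal shift whose representing measure consists of $m+1$ atoms $s_0,\dots,s_m>0$. Its weights are strictly increasing, and each $A(n;m)$ is positive definite. Increase $\alpha_0$ slightly; by (2.2) this only lowers $\gamma_0$. The new shift is $m$-hyponormal, and it is weakly $k$-hyponormal by Theorem 2.3. The form of $A(0;m+1)$ at the coefficient vector of $q(t):=\prod(t-s_i)$ becomes $-\epsilon\,q(0)^2<0$. $\square$

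The case $m=1$ already occurs for perturbations of the two-atomic recursively generated shifts of [4].

## 6. Proof of Theorem 2.4

For $B_x$ the functional $\Lambda$ is a positive multiple of
$$
G\mapsto\frac1\pi\int_{\mathbb D}G\,dA-\Big(1-\frac1{2x}\Big)G(0).
$$
Let $S_k$ be the best constant in the inequality
$$
|F(0)|^2\le\frac{S_k}\pi\int_{\mathbb D}|F|^2dA\qquad(F\in\mathcal F_k).
$$
By (2.1), $h_k-\frac12=1/(2(S_k-1))$. The known ranges of hyponormality and $k$-hyponormality give $4\le S_k\le(k+1)^2$. So it suffices to prove that $S_k\asymp k/\log k$ for large $k$. All constants in this section are absolute.

*Proof of the lower bound for $S_k$.* Let $m:=\lfloor(k-1)/2\rfloor\ge4$ and $P(z):=(4+z^2)^m$, and put
$$
F(z):=\frac1{P(z)}\int_{-z}^{\bar z}P(w)\,dw\qquad(|z|\le3/2).
$$
Write $z=x+iy$ and integrate along $w=\sigma-iy$. Since
$$
|4+w^2|^2=(\sigma^2+(y+2)^2)(\sigma^2+(y-2)^2),
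$$
we have $|P(w)/P(z)|\le e^{-m(x^2-\sigma^2)/13}$ on the segment. Hence $|F|\le\min(2|x|,\,C/(m|x|))$.

If $|y|\ge|x|$, write $P(w)=P'(w)(4+w^2)/(2mw)$ and integrate by parts to get $|F|\le C/(m|y|)$. Thus $|F(z)|\le C\min(|z|,1/(m|z|))$, and
$$
\int_{|z|\le3/2}|F|^2dA\le Cm^{-2}\log m .
$$

At $a:=m^{-1/2}$ we have $F(a)\ge2a(1+a^2/4)^{-m}\ge a$. The function $F(z+a)$ has the form $f+\bar pg$, with $\deg p\le k$ and with $f,g$ holomorphic near $\overline{\mathbb D}$. Approximating $f$ and $g$ by polynomials gives $S_k\ge c\,m/\log m$. $\square$

*Proof of the upper bound for $S_k$.* Let $F\in\mathcal F_k$ with $\int_{\mathbb D}|F|^2dA=1$. We use the notation of Section 3, and must show that $|F(0)|\le C\sqrt{k/\log k}$.

Average Lemma 3.1 over $r\in[\rho/2,\rho]$, where $\rho\le1$. If $|h|\le H$ on $|z|\le\rho$, we obtain
$$
|F(0)|\le\frac C\rho+CH\sup_{|z|\le\rho}|\theta|+CH\int_{|z|<\rho}\frac{|1-\theta\bar\psi-\bar\partial\theta|}{|z|}\,dA.\tag{6.1}
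$$
For $\theta=0$ this reads
$$
|F(0)|\le C(\rho^{-1}+\rho H).\tag{6.2}
$$
In particular we may assume $M(1/4)\ge1$.

**Claim 1.** *$P$ has at most $C\log k$ zeros in $|z|\le\frac12$, and $|h|\le Ck\sqrt{\log k}$ on $|z|\le\frac14$.*

*Proof of Claim 1.* Since $\deg P<k$, the region $0.8\le|z|\le0.9$ contains an annulus of width $\delta\asymp1/k$ at distance at least $\delta$ from the zeros of $P$. There $|\psi|\le Ck^2$, so Lemma 3.2 gives $M(0.8)\le Ck^{5/2}$. Thus $|h|\le Ck^{5/2}$ on $|z|\le\frac34$, while $|h|\ge1$ somewhere on $|z|=\frac14$. The Poisson–Jensen formula now bounds the number of zeros.

Next repeat the argument in $0.3\le|z|\le0.4$, this time with $\delta\asymp1/\log k$. There $|\psi|\le10k+C\log^2k$, so $M(0.3)\le Ck\sqrt{\log k}$. This proves Claim 1.

Fix $\rho:=k^{-0.45}$. Suppose $P$ has a zero in $|z|\le k^{-0.1}$. Then Claim 1 and Cauchy's estimate for $h'$ give $|h|\le Ck^{0.9}\sqrt{\log k}$ on that disc. By (6.2), $|F(0)|\le Ck^{0.45}\sqrt{\log k}$, which suffices.

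So assume there is no such zero. From $\psi=\sum(z-z_j)^{-1}$ and Claim 1,
$$
|\psi'|+|\psi''|\le Ck\qquad(|z|\le\tfrac12k^{-0.1}).\tag{6.3}
$$
Put $\lambda:=\psi(0)$, $\kappa:=\psi'(0)$ and $B:=\max(k^{0.3}|\lambda|,\,|\kappa|,\,k^{0.9})$.

**Claim 2.** $|h|\le H:=CB/\sqrt{\log k}$ *on* $|z|\le\rho$.

*Proof of Claim 2.* Let $k^{-0.3}\le d\le\frac14k^{-0.1}$. On $d\le|z|\le2d$, (6.3) gives $|\psi|\le|\lambda|+2|\kappa|d+Ckd^2\le CBd$. Also $Bd\ge1/d$. By Lemma 3.2,
$$
M(k^{-0.3})^2\le M(d)^2\le CB^2\int_{d\le|z|\le2d}|F|^2dA .
$$
There are at least $c\log k$ disjoint annuli of this kind. Summing over them proves Claim 2.

*Case 1* ($|\lambda|\ge k^{0.65}$). Take $\theta=1/\bar\lambda$ in (6.1). On $|z|\le\rho$ we have $|\psi-\lambda|\le Ck^{0.55}$. Also $H/|\lambda|\le Ck^{0.35}$. Hence $|F(0)|\le Ck^{0.45}$.

*Case 2* ($|\lambda|<k^{0.65}$ and $|\kappa|\le k^{0.95}$). Here $B\le k^{0.95}$. Using (6.2) with radius $k^{-0.475}$ gives $|F(0)|\le Ck^{0.475}$.

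*Case 3* ($|\lambda|<k^{0.65}$ and $|\kappa|>k^{0.95}$). Here $B=|\kappa|\le Ck$. On $|z|\le\rho$, (6.3) gives $|\psi'|\le2|\kappa|$ and $|\psi-\lambda-\kappa z|\le|\kappa|^{1/2}$. Take
$$
\theta:=\frac{\psi}{|\psi|^2+|\kappa|}.
$$
Then $|\theta|\le|\kappa|^{-1/2}$ and $\bar\partial\theta=-\psi^2\overline{\psi'}/(|\psi|^2+|\kappa|)^2$. So
$$
|1-\theta\bar\psi-\bar\partial\theta|\le\frac{3|\kappa|}{|\psi|^2+|\kappa|}\le\frac9{1+|\kappa|\,|z+\lambda/\kappa|^2}.
$$
The integrals $\int_{\mathbb C}|\zeta|^{-1}(1+|\zeta-\zeta_0|^2)^{-1}dA(\zeta)$ are bounded uniformly in $\zeta_0$. After rescaling, the integral in (6.1) is therefore at most $C|\kappa|^{-1/2}$. Hence
$$
|F(0)|\le Ck^{0.45}+CH|\kappa|^{-1/2}\le C\sqrt{k/\log k}.
$$
This completes the proof of Theorem 2.4. $\square$

## 7. Other Related Results

We have not computed the number $\delta$ in Theorem 2.1. If the weights are allowed to grow geometrically, a fully numerical example can be checked by hand. The argument exploits the relations among the coefficients of $\bar pg$, in the spirit of [7].

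**Example 7.1.** *The shift with $\alpha_0^2=995$ and $\alpha_n^2=10^{2n+1}$ $(n\ge1)$ is polynomially hyponormal and not $2$-hyponormal.*

*Proof.* Take $\gamma_0=10/995$ and $\gamma_n=10^{n^2}$ for $n\ge1$. Then
$$
10^{-20}\det A(0;2)=0.99\,\gamma_0-0.00999801<0,
$$
so the shift is not $2$-hyponormal.

Let $F=\sum F_{ab}z^a\bar z^b\in\mathcal F$, and put $y_{ab}:=10^{(a+b)^2/2}|F_{ab}|$ and $y_a:=y_{aa}$. For $a,b\ge1$ we have $|F_{ab}F_{ba}|=|F_{aa}F_{bb}|$, that is,
$$
y_{ab}\,y_{ba}=10^{-(a-b)^2}y_ay_b .\tag{7.1}
$$

Group $\Lambda(|F|^2)$ by $d=a-b$, as in Section 5. In the scaled variables, each group with $d\ne0$ has matrix $(10^{-(a-a')^2})$, whose off-diagonal row sums are less than $0.21$. These groups therefore contribute at least
$$
0.79\sum_{a\ne b}y_{ab}^2\ \ge\ 0.79\sum_{\substack{a,b\ge1\\a\ne b}}y_{ab}\,y_{ba}.
$$
Adding the group $d=0$ and using (7.1), we get
$$
\Lambda(|F|^2)\ge\gamma_0y_0^2-2y_0\sum_{a\ge1}10^{-a^2}y_a+\sum_{a\ge1}y_a^2-0.21\sum_{\substack{a,b\ge1\\a\ne b}}10^{-(a-b)^2}y_ay_b .
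$$
Let $Y^2:=\sum_{a\ge2}y_a^2$. The last term has modulus at most $0.0425\,y_1Y+0.045\,Y^2\le0.001\,y_1^2+0.5\,Y^2$. Hence
$$
\Lambda(|F|^2)\ge\gamma_0y_0^2-2y_0(0.1\,y_1+0.0002\,Y)+0.999\,y_1^2+0.5\,Y^2 .
$$
This is nonnegative, because $\gamma_0>0.01005>0.01/0.999+8\cdot10^{-8}$. $\square$

Theorem 2.4 determines the order of $h_k-\frac12$, and leaves the following open.

**Question 7.2.** *Does $(h_k-\frac12)\,k/\log k$ converge as $k\to\infty$? If so, what is its limit?*

## References

[1] A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, *J. Inverse Ill-Posed Probl.* 16 (2008), 19–33.

[2] J. B. Conway, *The Theory of Subnormal Operators*, Math. Surveys Monogr. 36, Amer. Math. Soc., 1991.

[3] R. E. Curto, Quadratically hyponormal weighted shifts, *Integral Equations Operator Theory* 13 (1990), 49–66.

[4] R. E. Curto and L. A. Fialkow, Recursively generated weighted shifts and the subnormal completion problem, II, *Integral Equations Operator Theory* 18 (1994), 369–426.

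[5] R. E. Curto and S. H. Lee, Quartically hyponormal weighted shifts need not be 3-hyponormal, *J. Math. Anal. Appl.* 314 (2006), 455–463.

[6] R. E. Curto and W. Y. Lee, $k$-hyponormality of finite rank perturbations of unilateral weighted shifts, *Trans. Amer. Math. Soc.* 357 (2005), 4719–4737; arXiv:math/0507065.

[7] R. E. Curto and M. Putinar, Existence of non-subnormal polynomially hyponormal operators, *Bull. Amer. Math. Soc.* 25 (1991), 373–378.

[8] R. E. Curto and M. Putinar, Nearly subnormal operators and moment problems, *J. Funct. Anal.* 115 (1993), 480–497.

[9] H. El Azhar, K. Idrissi and E. H. Zerouali, A note on weak positive matrices, finite mass measures and hyponormal weighted shifts, arXiv:1811.05744.

[10] K. Schmüdgen, *The Moment Problem*, Grad. Texts in Math. 277, Springer, 2017.

[11] I. B. Jung and S. S. Park, Cubically hyponormal weighted shifts and their examples, *J. Math. Anal. Appl.* 247 (2000), 557–569.

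[12] A. H. Kim and E. Y. Kwon, A remark on weakly hyponormal weighted shifts, *Honam Math. J.* 39 (2017), 83–91.

[13] S. McCullough and V. Paulsen, A note on joint hyponormality, *Proc. Amer. Math. Soc.* 107 (1989), 187–195.

[14] M. Rosenblum, On a theorem of Fuglede and Putnam, *J. London Math. Soc.* 33 (1958), 376–377.

[15] J. Stochel and F. H. Szafraniec, On normal extensions of unbounded operators, II, *Acta Sci. Math. (Szeged)* 53 (1989), 153–177.
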